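\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{claim}[defn]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
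\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{On an age inequality for isolated cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $o\in X$ is an isolated $n$-dimensional klt singularity with a
good $\bC^*$-action, then $\age(g)+\age(g^{-1})\le n$ for every nontrivial
element $g$ of its local fundamental group. Hence $X$ is Gorenstein as soon as
its minimal log discrepancy exceeds $n/2$, and Shokurov's index conjecture holds
for these singularities in the range $\mld\ge n/2$. We also obtain for them a
four-dimensional version of Kawamata's theorem on small discrepancies.
\end{abstract}

\maketitle

\section{Introduction}

Much of the explicit birational geometry of threefolds rests on the fact that the
index of a terminal singularity can be read off from its divisors of small
discrepancy. Discrepancies do not decrease in the minimal model program, so the
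indices stay under control along the way. The usual proofs of this fact use the
classification of terminal singularities, which has no counterpart in higher
dimension. In this article we replace the classification by a dimension count for
holomorphic annuli.

We write $A(E)$ for the log discrepancy of a divisor $E$ and $\mld_o(X)$ for the
minimal log discrepancy at a closed point $o$. The expected relation with the
index is the following (cf. \cite{Kk}).

\begin{conj}[Shokurov]\label{index}
The index of an $n$-dimensional klt singularity $o\in X$ is bounded in terms of
$n$ and $\mld_o(X)$.
\end{conj}

Conjecture \ref{index} is known for canonical threefolds by Kawakita \cite{Kk},
for toric singularities by Ambro \cite{Am}, and for quotient singularities by
Nakamura and Shibata \cite{NS1}, who have recently found a counterexample outside
the klt case \cite{NS2}. For terminal threefolds one has a much more precise
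statement.

\begin{thm}[Kawamata \cite{Km}, Shokurov \cite{Sh}]\label{kawamata}
A terminal threefold singularity of index $r$ has an exceptional divisor of
discrepancy $j/r$ for each $j=1,\dots,r-1$.
\end{thm}

Cascini and Zhang \cite{CZ} proved that the indices which occur in the minimal
model program of a smooth projective threefold are bounded in terms of its Picard
number. It is natural to ask whether these results survive in the next dimension.

\begin{ques}\label{Qfour}
Does a non-Gorenstein terminal fourfold singularity have a divisor of discrepancy
less than one? Does the number of such divisors bound the index?
\end{ques}

For a quotient singularity the answer is yes, because Reid's ages of $g$ and
$g^{-1}$ add up to at most the dimension. Ages can be defined for any klt
singularity, as the least log discrepancy of a valuation with prescribed monodromy
(cf. Definition \ref{defage}). This leads us to a more general question.

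\begin{ques}\label{Qage}
Let $g\ne1$ be an element of the fundamental group of the smooth locus of an
$n$-dimensional klt singularity. Is $\age(g)+\age(g^{-1})\le n$?
\end{ques}

Our main result answers Question \ref{Qage} affirmatively, in every dimension, for
isolated singularities with a good $\bC^*$-action (cf. Theorem \ref{main}). These
are the isolated Fano cone singularities. We make no assumption on their embedding
dimension or on their equations. Li and Zhou \cite{LZ} proved that they satisfy
$\mld_o(X)\le n$. Theorem \ref{main} gives the sharp bound
\[
\mld_o(X)\le n/2
\]
whenever the link is not simply connected.

The consequences for the index extend to semi-quasihomogeneous singularities
(cf. Definition \ref{defcone}). Such a singularity is Gorenstein if $\mld_o(X)>n/2$
and has index at most two if $\mld_o(X)=n/2$ (cf. Corollary \ref{corindex}). If it
is terminal of dimension four and index $r$, it has at least $\lfloor r/2\rfloor$
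divisors of discrepancy less than one (cf. Corollary \ref{corfour}). This answers
Question \ref{Qfour} for this class.

The proof has two parts. In Section \ref{secannuli} we show, for an arbitrary klt
singularity, that the inequality holds as soon as an annulus with monodromy $g$ can
be pinched to a node. This uses the idea that log discrepancies are codimensions of
sets of arcs \cite{EMY}, and a finite-dimensional model in the spirit of
Grinberg, Kazhdan and Drinfeld \cite{Dr}. In Section \ref{seccones} we construct
the annulus on a cone by degenerating an unobstructed curve of high genus. We obtain
that curve by Frobenius pull-back and lifting. This method goes back to Mori, and
Jovinelly, Lehmann and Riedl \cite{JLR} used it to produce free curves on klt Fano
varieties. We are not able to construct the annulus on a general klt singularity
(cf. Remark \ref{limit}), and we do not settle Questions \ref{Qfour} and
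\ref{Qage} in that generality.

\section{Preliminaries and notations}

All varieties are defined over $\bC$. Unless stated otherwise, $X$ is an affine klt
variety of dimension $n\ge2$ with smooth locus $X^\circ$, and $\sigma$ is a generator
of $\cO_X(rK_X)$ for some $r>0$. We fix a resolution $\mu\colon X'\to X$ which is an
isomorphism over $X^\circ$ and for which $\mu^{-1}(\Sing X)$ is a simple normal
crossing divisor $E'=\sum E_i$.

By a \emph{valuation} we mean $v=m\cdot\ord_E$, where $m$ is a positive integer and
$E$ is a prime divisor over $X$ with centre in $\Sing X$. We put $A(v)=mA(E)$. This
is a positive element of $\frac1r\bZ$.

\begin{defn}\label{defage}
Let $Y^\circ\to X^\circ$ be a connected finite \'etale Galois cover with group $G$.
Each loop in $X^\circ$ has a monodromy, which is a conjugacy class in $G$. The
\emph{monodromy} of $m\cdot\ord_E$ is that of a small loop going $m$ times around
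$E$. For $g\in G\setminus\{1\}$ we define
\[
\age(g)=\inf\{A(v)\mid v\text{ has monodromy }g\}.
\]
\end{defn}

The infimum is attained when it is finite. For $\bC^n/G$ with $G$ acting freely in
codimension one, it is the usual age (cf. \cite{IR}).

\begin{defn}\label{defcone}
An \emph{isolated klt cone} is a klt variety $X=\Spec R$, where
$R=\bigoplus_{k\ge0}R_k$ and $R_0=\bC$, which is smooth outside its vertex $o$.

A klt singularity $o\in X$ is \emph{semi-quasihomogeneous} if $\cO_{X,o}$ has a
multiplicative filtration $\cO_{X,o}=F^0\supset F^1\supset\cdots$ by ideals of finite
colength such that the algebra $\bigoplus_kF^k$ is finitely generated and
$X_0=\Spec\bigoplus_kF^k/F^{k+1}$ is an isolated klt cone.
\end{defn}

We will use the following three results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(Yau \cite{Yau}, El Kacimi-Alaoui \cite{EK})} On a compact complex
orbifold with ample anticanonical bundle, every K\"ahler class contains an orbifold
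K\"ahler metric of positive Ricci curvature.
\item {\rm(Mehta--Ramanathan \cite{MR})} Let $H$ be an ample divisor on a smooth
projective variety. The Harder--Narasimhan filtration of a vector bundle with respect
to $H$ restricts to the Harder--Narasimhan filtration on a general complete
intersection curve of suitable large multiples of $H$.
\item {\rm(Hartshorne \cite{H1,H2})} Let $N$ be a vector bundle on a smooth projective
curve. In characteristic zero, $N$ is ample if and only if all its nonzero quotient
bundles have positive degree. In positive characteristic, if $N$ is ample, $M$ is a
line bundle and $F$ is the Frobenius morphism, then $F^{j*}N\otimes M^{-1}$ is
globally generated for $j\gg0$.
\end{enumerate}
\end{thm}

\subsection{Arcs and the index}

Let $\gamma$ be a holomorphic map from a disc to $X$, and let $x$ be an isolated point
of $\gamma^{-1}(\Sing X)$. Let $\gamma'$ be the lift of $\gamma$ to $X'$. We put
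\[
m_i=\ord_x\gamma'^*E_i,\qquad A(\gamma,x)=\sum_im_iA(E_i).
\]
If $\Omega$ is a local generator of $\cO_{X'}(K_{X'}+E')$ and $t_i$ is a local
equation of $E_i$, then
\begin{equation}\label{sigma}
\mu^*\sigma=(\text{unit})\cdot\prod_it_i^{\,rA(E_i)}\cdot\Omega^{\otimes r}.
\end{equation}

\begin{lem}\label{arcs}
Let $c$ be the image under $\gamma$ of a small circle around $x$.
\begin{enumerate}
\item There is a valuation $v$ with $A(v)=A(\gamma,x)$ which has the same monodromy
as $c$.
\item The monodromy of $\sigma^{1/r}$ along $c$ is $\exp(2\pi iA(\gamma,x))$. In
particular, $A(\gamma,x)\ge1$ if $c$ is null-homotopic in $X^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\gamma'(x)$, the complement of $E'$ is a product of discs and punctured discs,
and $c$ winds $m_i$ times around $E_i$. The monomial valuation with weights $m_i$ at
the generic point of the stratum of $E'$ through $\gamma'(x)$ satisfies (1). The first
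assertion of (2) follows from \eqref{sigma}. If $c$ is null-homotopic, then
$A(\gamma,x)$ is therefore an integer, and it is positive because $X$ is klt.
\end{proof}

\begin{lem}\label{denominators}
The index of a klt singularity is the least common denominator of the log
discrepancies of the divisors over a small neighborhood of it.
\end{lem}

\begin{proof}
The index is clearly a common denominator. Conversely, suppose that all $mA(E)$ are
integers. By \eqref{sigma}, the cover defined by $\sigma^{m/r}$ extends to an \'etale
cover of $X'$. The preimage in $X'$ of a small contractible neighborhood of a klt
point is simply connected \cite{Ta}. So $\sigma^{m/r}$ is single valued there, and it
generates $\cO_X(mK_X)$.
\end{proof}

\section{Pinched annuli}\label{secannuli}

This section gives a criterion for the inequality in Question \ref{Qage}
(cf. Theorem \ref{criterion}). The singularities of $X$ need not be isolated here. For
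small $\tau\in\bC$ we put
\[
C_\tau=\{(u,v)\in\bC^2\mid uv=\tau,\ |u|\le1,\ |v|\le1\}.
\]
This is an annulus if $\tau\ne0$, and a union of two discs if $\tau=0$. We orient each
of the boundary circles $|u|=1$ and $|v|=1$ counterclockwise in its own coordinate.

\begin{defn}
A \emph{pinched annulus} in $X$ is a germ at the origin of a holomorphic map
\[
f\colon\{(u,v,s)\in\bC^3\mid uv=s^e\}\longrightarrow X\qquad(e\ge1)
\]
such that $f^{-1}(\Sing X)$ is the origin. Its \emph{monodromy} is that of the image of
a small circle $|u|=\text{const}$, $v=s=0$.
\end{defn}

\begin{thm}\label{criterion}
If $X$ contains a pinched annulus with monodromy $g\ne1$, then
$\age(g)+\age(g^{-1})\le n$.
\end{thm}

\begin{proof}
Embed $X$ in $\bC^N$. Choose a linear map $\pi\colon\bC^N\to\bC^n$ whose restriction
to $X^\circ$ is \'etale at a general point of each of the two branches $f(u,0,0)$ and
$f(0,v,0)$. Then
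\[
h=(d\pi_1\wedge\dots\wedge d\pi_n)^{\otimes r}/\sigma
\]
is a regular function on $X$. Choose also a regular function $\ell$ which vanishes on
$\Sing X$ but not identically on either branch. After rescaling the coordinates, we may
assume that $f_s=f(\cdot,\cdot,s)$ is defined near $C_{s^e}$ for all small $s$, and that
$h\circ f_0$ and $\ell\circ f_0$ have no zeros outside the node. Let $r\rho$ and $\kappa$
be the winding numbers of $h\circ f_0$ and $\ell\circ f_0$ along $\partial C_0$. They do
not change under small perturbations.

Fix an integer $D>n+\rho+\kappa$. Let $V$ be the space of polynomials
\[
P=p_0+\sum_{i=1}^D(p_iu^i+q_iv^i),\qquad p_i,q_i\in\bC^n.
\]
It has dimension $n(2D+1)$. For $(s,P)$ in a small ball around $0\in\bC\times V$, consider
$\pi\circ f_s+P$ on the two collars $\frac12\le|u|\le1$ and $\frac12\le|v|\le1$ of
$C_{s^e}$. It has a unique lift $f_{s,P}$ to $X^\circ$ close to $f_s$, and this lift is
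holomorphic in all variables. Let $M$ be the set of $(s,P)$ for which $f_{s,P}$ extends to
a holomorphic map $C_{s^e}\to\bC^N$.

Let $\sum a_iu^i$ and $\sum b_iv^i$ be the Laurent expansions of $f_{s,P}$ on the collars.
An extension exists if and only if
\[
a_{-i}=s^{ei}b_i\quad\text{and}\quad b_{-i}=s^{ei}a_i\qquad\text{for all }i\ge0,
\]
and it is then given by $a_0+\sum_{i>0}(a_iu^i+b_iv^i)$. So $M$ is a closed analytic subset
of the ball, and the extension depends holomorphically on $(s,P)\in M$. We denote it again
by $f_{s,P}$. Its image lies in $X$ by the identity theorem. Notice that $M$ contains the
disc $P=0$.

\begin{claim}\label{lower}
For $s\ne0$, the fibre $M_s$ has dimension at least $\dim V-\rho$ at $P=0$.
\end{claim}

\begin{proof}
Put $C=C_{s^e}$. On an open annulus containing $C$, the bundle $f_s^*T_{X^\circ}$ is trivial
and is a direct summand of $\cO^N$. Projection to this summand gives coordinates on $X$ near
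$f_s(z)$ which depend holomorphically on $z$. We obtain a holomorphic map
$\epsilon(z,\xi)\in X^\circ$, defined for $z$ near $C$ and small $\xi\in\bC^n$, such that
$\epsilon(z,0)=f_s(z)$ and $\epsilon(z,\cdot)$ is an open embedding.

Let $B$ be the Banach space of continuous maps $C\to\bC^n$ which are holomorphic in the
interior. It contains $V$. The map
\[
\Phi(\xi)(z)=\pi\bigl(\epsilon(z,\xi(z))\bigr)-\pi(f_s(z))
\]
is holomorphic from a neighborhood of $0\in B$ to $B$. Its derivative at $0$ is
multiplication by a holomorphic matrix $J$, and $(\det J)^r$ equals $h\circ f_s$ up to a
unit. So $\det J$ has $\rho$ zeros in $C$, none of them on the boundary, and $d\Phi_0$ is
Fredholm of index $-\rho$. The composite of $\Phi$ with $B\to B/V$ is then Fredholm of index
$\dim V-\rho$. By the implicit function theorem, its zero set $\Phi^{-1}(V)$ is, near $0$, a
finite-dimensional analytic set of dimension at least $\dim V-\rho$. The uniqueness of the
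lift on the collars shows that $\Phi$ maps this set injectively into $M_s$.
\end{proof}

For general small $s$, every irreducible component of $M$ through $(s,0)$ contains the disc
$P=0$. By Claim \ref{lower}, one of these components, say $M'$, has dimension at least
$\dim V-\rho+1$. The points of $M'$ for which $f_{s,P}$ meets $\Sing X$ form a closed analytic
subset by the proper mapping theorem. This subset does not contain $(s,0)$ for $s\ne0$. Hence
the annuli contained in $X^\circ$ are dense in $M'$.

Let $Z$ be an irreducible component of $M'\cap\{s=0\}$, regarded as a subset of $V$. Then
\begin{equation}\label{dimZ}
\dim Z\ge n(2D+1)-\rho.
\end{equation}
Each $P\in Z$ gives two discs $\gamma_1$ and $\gamma_2$ in $X$, the two branches of $f_{0,P}$.
They may meet $\Sing X$ at points other than their centres. There are at most $\kappa$ such
points in total, since they are zeros of $\ell\circ f_{0,P}$.

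\begin{claim}\label{loops}
We have $\gamma_1(0)=\gamma_2(0)\in\Sing X$, and
\[
A(\gamma_1,0)\ge\age(g),\qquad A(\gamma_2,0)\ge\age(g^{-1}).
\]
If $x\ne0$ and $\gamma_j(x)\in\Sing X$, then $A(\gamma_j,x)\ge1$.
\end{claim}

\begin{proof}
Approximate $f_{0,P}$ by annuli in $X^\circ$ which belong to $M'$. A small circle around
$x\ne0$ is a limit of circles which bound discs in these annuli. So its image is null-homotopic
in $X^\circ$. A small circle around the centre of $\gamma_1$ (resp. $\gamma_2$) is a limit of
circles which are homotopic in these annuli to $|u|=1$ (resp. to its inverse). So it has
monodromy $g$ (resp. $g^{-1}$). As $g\ne1$, the centre maps to $\Sing X$. Now apply Lemma
\ref{arcs}.
\end{proof}

\begin{claim}\label{upper}
For general $P\in Z$ we have
\[
A(\gamma_1,0)+A(\gamma_2,0)+\sum_{j=1,2}\ \sum_{x\ne0}\bigl(A(\gamma_j,x)-1\bigr)\le n,
\]
where $x$ runs over the nonzero points of $\gamma_j^{-1}(\Sing X)$.
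\end{claim}

\begin{proof}
Over the smooth locus of $Z$, the two families of discs lift meromorphically to $X'$. The
indeterminacy loci have codimension at least two and are finite over $Z$. So the lifts
$\gamma_j'$ are holomorphic near the fibre over a general point $P$. There the preimage of $E'$
is a disjoint union of sections, which are the two centres and $k\le\kappa$ further sections
$x=x(P)$. Let $W\subset T_PZ\subset V$ be the common kernel of the $k$ differentials $dx$. By
\eqref{dimZ},
\begin{equation}\label{dimW}
\dim W\ge n(2D+1)-\rho-k.
\end{equation}

Let $w\in W$, and let $z$ be the coordinate on the $j$-th disc. A local equation of $E_i$ pulls
back to a unit times a power of $z-x(P)$, where $x(P)=0$ at the centre. Its logarithmic
derivative in the direction $w$ is holomorphic. Thus $\partial_w\gamma_j'$ is a holomorphic
section of $\gamma_j'^*T_{X'}(-\log E')$. Let $\mathcal F_j\subset\cO^n$ be the image of
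\[
d(\pi\circ\mu)\colon\gamma_j'^*T_{X'}(-\log E')\longrightarrow\cO^n .
\]
Differentiating $\pi\circ f_{0,P}=\pi\circ f_0+P$, we see that the restriction $w_j$ of $w$ to
the $j$-th disc is a section of $\mathcal F_j$. By \eqref{sigma} and the definition of $h$, the
colength of $\mathcal F_j$ is
\[
c_j=\rho_j+A(\gamma_j,0)+\sum_{x\ne0}A(\gamma_j,x),
\]
where $r\rho_j$ is the number of zeros of $h\circ\gamma_j$. Notice that $\rho_1+\rho_2=\rho$.

Consider the image in $\cO^n/\mathcal F_j$ of the $\bC^n$-valued polynomials of degree at most
$d$. If it does not grow from $d$ to $d+1$, then it is a $\bC[z]$-submodule containing the
generators, so it is everything. Hence it has dimension at least $\min(c_j,D+1)$ for $d=D$. Since
$w$ is determined by $(w_1,w_2)$, we get
\[
\dim W\le\sum_{j=1,2}\bigl(n(D+1)-\min(c_j,D+1)\bigr).
\]
Together with \eqref{dimW} this gives
\[
\min(c_1,D+1)+\min(c_2,D+1)\le n+\rho+k<D.
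\]
Therefore $c_1+c_2\le n+\rho+k$, which is the required inequality.
\end{proof}

The theorem follows from Claims \ref{loops} and \ref{upper}.
\end{proof}

\section{Isolated cone singularities}\label{seccones}

Let $X=\Spec R$ be an isolated klt cone, let $Y^\circ\to X^\circ$ be a cover with group $G$ as
in Definition \ref{defage}, and let $g\in G\setminus\{1\}$. We are going to construct a pinched
annulus with monodromy $g$ (cf. Proposition \ref{exist}).

Let $Y$ be the normalization of $X$ in $Y^\circ$. After multiplying all degrees by $|G|$, the
$\bC^*$-action lifts to $Y$ and commutes with $G$. Then $Y/\langle g\rangle$ is again an isolated
klt cone, and a pinched annulus in it maps to a pinched annulus in $X$. So, up to the end of the
proof of Proposition \ref{exist}, we assume that $G$ is generated by $g$ and that $\bC^*$ acts on
$Y$. The action need not be effective.

The quotient $\cS=[X^\circ/\bC^*]$ is a smooth proper Deligne--Mumford stack of dimension $n-1$
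with coarse space $\operatorname{Proj}R$. Let $L$ be its tautological ample line bundle. Since $X$
is klt, $-K_\cS$ is a positive rational multiple of $L$ (cf. \cite{Ko}).

Let $\cL$ be a line bundle on a smooth projective curve $C$. We denote by $X^\circ_\cL\to C$ the
bundle with fibre $X^\circ$ associated with $\cL$. A section $\varphi$ of $X^\circ_\cL$ is the same
as a graded homomorphism $R\to\bigoplus_kH^0(C,\cL^k)$ whose values in positive degrees have no
common zero. It is also the same as a morphism $\bar\varphi\colon C\to\cS$ together with an
isomorphism $\bar\varphi^*L\cong\cL$. Its normal bundle $N_\varphi$ sits in the pull-back
\begin{equation}\label{atiyah}
0\to\cO_C\to N_\varphi\to\bar\varphi^*T_\cS\to0
\end{equation}
of the Atiyah sequence of $L$. The cover $Y^\circ_\cL\to X^\circ_\cL$ pulls back to an \'etale
$G$-cover of $C$. We write $\alpha_\varphi\colon H_1(C,\bZ)\to G$ for its monodromy.

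\begin{lem}\label{ample}
There is a triple $(C,\cL,\varphi)$ such that $C$ has genus at least two, $N_\varphi$ is ample and
$\alpha_\varphi$ is surjective.
\end{lem}

\begin{proof}
We first cover $\cS$ by a variety, following Kresch and Vistoli \cite{KV}. Let
$\mathcal P=\bP(\cO^{\oplus n}\oplus L^{\oplus n})\to\cS$. The stabilizers of $\cS$ act faithfully
on $L$. So $\mathcal P$ has trivial stabilizers outside two subbundles of codimension $n$. Let $Z$
be a general complete intersection of dimension $n-1$, cut out by hypersurfaces of large degree in
the projective coarse space of $\mathcal P$. It avoids these subbundles. Thus $Z$ is a smooth
projective variety with a finite surjective morphism $\nu\colon Z\to\cS$. The $G$-cover of
$\mathcal P$ induced by $[Y^\circ/\bC^*]$ is irreducible, so its restriction to $Z$ is irreducible
by Bertini's theorem.

By Theorem \ref{known}(1), there is an orbifold K\"ahler form $\omega$ in $c_1(L)$ with positive
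Ricci curvature. Let $Q$ be a nonzero torsion-free quotient of $\nu^*T_\cS$. Its degree with
respect to $\nu^*L$ can be computed on a modification of $Z$ on which $Q$ modulo torsion becomes a
quotient bundle. Curvature does not decrease in a quotient bundle, and the contraction of the
curvature of $T_\cS$ with $\omega$ is the Ricci endomorphism $\operatorname{Ric}$. Hence, for a
constant $c>0$,
\[
c_1(Q)\cdot(\nu^*L)^{n-2}\ \ge\ c\int_Z\operatorname{tr}(p_Q\circ\nu^*\operatorname{Ric})\,
\nu^*\omega^{n-1}\ >\ 0,
\]
where $p_Q$ is the orthogonal projection to $Q$.

Let $C\subset Z$ be a general complete intersection curve of large degree with respect to the ample
bundle $\nu^*L$ (with $C=Z$ if $n=2$). It has genus at least two. Put $\bar\varphi=\nu|_C$ and
$\cL=\bar\varphi^*L$. By Bertini's theorem $\alpha_\varphi$ is surjective, and
$\bar\varphi^*T_\cS$ is ample by Theorem \ref{known}(2) and (3).

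Suppose that $N_\varphi$ has a nonzero quotient bundle $Q$ of degree at most zero. The cokernel of
$\cO_C\to Q$ is a quotient of $\bar\varphi^*T_\cS$. If it had positive rank, then $\deg Q$ would be
positive. So it is torsion, and $\cO_C\to Q$ is an isomorphism. Then \eqref{atiyah} splits, and the
Atiyah class of $\cL$ vanishes. This contradicts $\deg\cL>0$. Hence $N_\varphi$ is ample.
\end{proof}

\begin{lem}\label{free}
There is a triple $(C,\cL,\varphi)$ such that $C$ has genus at least two, $H^1(C,N_\varphi)=0$ and
$\alpha_\varphi$ is surjective.
\end{lem}

\begin{proof}
Spread out the cover $Y^\circ\to X^\circ$, the group actions and the triple of Lemma \ref{ample}
over a finitely generated subring $\Lambda\subset\bC$. After localizing $\Lambda$, we may assume
that $X^\circ$ and $C$ are smooth over $\Lambda$, that the cover is \'etale, that $N_\varphi$ is
ample on all fibres, and that the induced cover of $C$ has geometrically connected fibres.

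Choose a closed point $b\in\Spec\Lambda$ with residue field $\mathbb F_q$. Let $F$ be the $q$-power
Frobenius of $C_b$. The pull-back of $\varphi_b$ by $F^j$ is a section $\psi_b$ of the bundle
associated with $\cL_b^{q^j}$, and its normal bundle is $F^{j*}N_{\varphi_b}$. Fix a line bundle $M$
on $C_b$ with $H^1(M)=0$. For $j\gg0$ this normal bundle is a quotient of a sum of copies of $M$ by
Theorem \ref{known}(3). So $H^1(C_b,N_{\psi_b})=0$.

It follows that the scheme of sections of $X^\circ_{\cL^{q^j}}\to C$ is smooth over $\Lambda$ at
$\psi_b$. Thus $\psi_b$ extends to a section $\psi$ over an \'etale neighborhood of $b$. The cover
of $C_b$ induced by $\psi_b$ is geometrically connected, because $F$ is a universal homeomorphism.
The same then holds in the nearby fibres. We take a $\bC$-point of this neighborhood over the
inclusion $\Lambda\subset\bC$, and obtain the required triple $(C,\cL^{q^j},\psi)$.
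\end{proof}

\begin{prop}\label{exist}
The cone $X$ contains a pinched annulus with monodromy $g$.
\end{prop}

\begin{proof}
Let $p$ be the genus of $C$ and $d$ the degree of $\cL$ in Lemma \ref{free}. Consider the moduli
stack $\mathfrak M$ of triples consisting of a smooth curve of genus $p$, a line bundle of degree
$d$ and a surjection $\alpha$ from the first homology of the curve to $G$. It is smooth. It is
irreducible because $G$ is cyclic, so that $\operatorname{Sp}_{2p}(\bZ)$ acts transitively on the
surjections. Call a triple \emph{good} if it admits a section $\varphi$ with $H^1(N_\varphi)=0$ and
$\alpha_\varphi=\alpha$. At such a section, the space of sections is smooth over $\mathfrak M$.
Hence the good triples form a Zariski open substack, and it is dense by Lemma \ref{free}.

Let $C_0$ be an irreducible curve of arithmetic genus $p$ with exactly one node, and choose a line
bundle of degree $d$ on it. Take an algebraic versal deformation of this pair. Over a dense open
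subset of its base, the curve is smooth and each of the finitely many surjections $\alpha$ gives a
good triple. Choose a curve in the base which passes through the central point and meets this open
subset. After a finite base change we get a family $(\cC,\cL)\to T$ over a smooth pointed curve
$(T,0)$, with central fibre $C_0$, such that every $\alpha$ is realized by a section defined over
$T\setminus\{0\}$. Let $s$ be a uniformizer at $0$. Near the node, $\cC$ has an analytic equation
$uv=s^e$.

Let $\delta$ be the vanishing cycle, oriented as the circle $|u|=\text{const}$. It is
non-separating, so its homology class is primitive. Hence one of our sections $\varphi$ satisfies
$\alpha_\varphi(\delta)=g$.

Let $x_1,\dots,x_N$ be homogeneous generators of $R$ of degrees $w_1,\dots,w_N>0$. We regard
$\varphi(x_i)$ as a rational section of $\cL^{w_i}$ on the normal surface $\cC$, and put
\[
m=\min_i\ \ord_{C_0}\varphi(x_i)/w_i .
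\]
After a further ramified base change, $m$ is an integer. Replace each $\varphi(x_i)$ by
$s^{-mw_i}\varphi(x_i)$. These sections are regular on $\cC$, and they do not all vanish along $C_0$.
As $C_0$ is irreducible, their common zeros form a finite subset of $C_0$.

A trivialization of $\cL$ near the node now turns $\varphi$ into a holomorphic map
$f\colon\{uv=s^e\}\to X$ which avoids $o$ on a punctured neighborhood of the origin. The image of a
circle $|u|=\text{const}$ has monodromy $\alpha_\varphi(\delta)=g$. Since $g\ne1$, the origin maps to
$o$. So $f$ is the required pinched annulus.
\end{proof}

Theorem \ref{criterion} and Proposition \ref{exist} together answer Question \ref{Qage} for isolated
cones.

\begin{thm}\label{main}
Let $o\in X$ be an isolated klt cone of dimension $n$, and let $G$ be the group of a connected
finite \'etale Galois cover of $X\setminus\{o\}$. Then
\[
\age(g)+\age(g^{-1})\le n\qquad\text{for every }g\in G\setminus\{1\}.
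\]
In particular, if $\mld_o(X)>n/2$, then $X\setminus\{o\}$ is simply connected and every
$\bQ$-Cartier Weil divisor on $X$ is Cartier.
\end{thm}

\begin{proof}
Only the last sentence remains to be proved. Every age is at least $\mld_o(X)$, so
$X\setminus\{o\}$ has no nontrivial connected finite \'etale cover. Its fundamental group is finite
by \cite{Br}, and hence trivial. A $\bQ$-Cartier Weil divisor on $X$ is torsion in the class group,
since $\operatorname{Pic}X=0$. If it were not Cartier, it would define a nontrivial cyclic cover.
\end{proof}

To pass from cones to semi-quasihomogeneous singularities we use the following comparison.

\begin{lem}\label{compare}
Let $o\in X$ be semi-quasihomogeneous, with associated cone $X_0$. The divisors over $o\in X$ and
the divisors over the vertex of $X_0$ have the same set of log discrepancies. In particular, the two
singularities have the same minimal log discrepancy and the same index.
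\end{lem}

\begin{proof}
After reindexing the filtration, we may assume that $\bC^*$ acts effectively on $X_0$. Put $F^k=F^0$
for $k<0$. Remove from $\Spec\bigoplus_{k\in\bZ}F^kt^{-k}$ the common zeros of the summands with
$k>0$, and let $\cW$ be the quotient stack by $\bC^*$. Then $\cW\to X$ is proper and is an isomorphism
outside $o$. The fibre over $o$ is supported on the Cartier divisor $\{t=0\}$, which is the smooth
stack $\cS=[(X_0\setminus\{o\})/\bC^*]$ and has normal bundle $L^{-1}$. So $\cW$ is smooth along
$\cS$, and $X$ is smooth on a punctured neighborhood of $o$. By adjunction, the pull-back of $K_X$ is
$K_\cW+(1-a)\cS$, where $-K_\cS\equiv aL$.

The same construction for $X_0$ gives a pair $(\cW_0,\cS)$ with the same normal bundle and the same
number $a$. Near a point $y\in\cS$, both pairs are analytically the quotient of
$(T_y\cS\oplus L_y^{-1},\,T_y\cS)$ by the stabilizer of $y$. Log discrepancies are local analytic
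invariants of the crepant pair, so the two sets agree. The indices agree by Lemma
\ref{denominators}.
\end{proof}

\begin{cor}\label{corindex}
Let $o\in X$ be a semi-quasihomogeneous klt singularity of dimension $n$ and index $r$. For each
$j=1,\dots,r-1$ there are valuations $v$ and $v'$ with centre $o$ such that
\[
A(v)\equiv\frac jr,\quad A(v')\equiv-\frac jr\pmod{\bZ},\qquad A(v)+A(v')\le n.
\]
In particular, $r=1$ if $\mld_o(X)>n/2$, and $r\le2$ if $\mld_o(X)=n/2$.
\end{cor}

\begin{proof}
By Lemma \ref{compare} we may assume that $X$ is a cone. Apply Theorem \ref{main} to the index one
cover and to $g=\exp(2\pi ij/r)$. The congruences follow from Lemma \ref{arcs}(2). If $r>1$, we get
$\mld_o(X)\le n/2$. In case of equality, $j=1$ gives $A(v)=A(v')=n/2$, so that $2/r$ is an integer.
\end{proof}

If $X$ is terminal and $n=3$, then $A(v)$ and $A(v')$ both lie between $1$ and $2$. This recovers
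Theorem \ref{kawamata} for our class without using the classification. For $n=4$ we obtain the
answer to Question \ref{Qfour}.

\begin{cor}\label{corfour}
Let $o\in X$ be a semi-quasihomogeneous terminal fourfold singularity of index $r$.
\begin{enumerate}
\item For each $j=1,\dots,r-1$ there is a divisor over $o$ of discrepancy $j/r$ or $1-j/r$. So at
least $\lfloor r/2\rfloor$ divisors over $o$ have discrepancy less than one.
\item If $X$ is obtained from a smooth projective fourfold $\widetilde X$ by a sequence of
$K$-negative extremal divisorial contractions and flips, then
$r\le2\bigl(\rho(\widetilde X)-\rho(X)\bigr)+1$, where $\rho$ denotes the Picard number.
\end{enumerate}
\end{cor}

\begin{proof}
In Corollary \ref{corindex}, the numbers $A(v)$ and $A(v')$ are not integers and their sum is at most
$4$. So one of them is less than $2$. It has the form $mA(E)$ with $A(E)>1$, whence $m=1$. This
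proves (1).

Discrepancies do not decrease from $\widetilde X$ to $X$, and every exceptional divisor over
$\widetilde X$ has discrepancy at least one. So the divisors in (1) lie on $\widetilde X$. They are
among the $\rho(\widetilde X)-\rho(X)$ contracted divisors, which gives (2).
\end{proof}

\begin{rem}
Theorem \ref{main} and Corollaries \ref{corindex} and \ref{corfour}(1) are sharp. Equality holds in
Theorem \ref{main} for every isolated quotient singularity. For odd $n$, the singularity
$\frac12(1,\dots,1)$ has index two and minimal log discrepancy $n/2$. For odd $r$, the terminal
singularity $\frac1r(1,-1,1,1)$ has index $r$ and ages $1+2j/r$, so exactly $(r-1)/2$ divisors over
it have discrepancy less than one.

Corollary \ref{corfour}(1) has no analogue in dimension five. Indeed, $\frac1r(1,-1,1,-1,1)$ has
index $r$ and ages $2+j/r$, so it has no divisor of discrepancy less than one.
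\end{rem}

\begin{rem}\label{limit}
Every klt singularity degenerates to a klt cone, but that cone need not be isolated. The limit taken
in Proposition \ref{exist} may then send all of $C_0$ into the singular locus, and we do not know how
to exclude this. By Theorem \ref{criterion}, Questions \ref{Qfour} and \ref{Qage} would be settled in
general if every klt singularity contained pinched annuli of every nontrivial monodromy.
\end{rem}

\end{document}
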